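\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{introthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}

\title{A proof of Buryak-Feigin-Nakajima by adding and removing corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition identity of Buryak, Feigin and Nakajima, which came from the geometry of Hilbert schemes of points, was refined by Vidalis to partitions with a prescribed core. The refinement concerns statistics $h^{\pm}_{x,c}$ that depend on a slope $x$, and Vidalis's proof moves between slopes by a chain of involutions on Eulerian tours of multigraphs. We give a short elementary proof that treats all slopes at once. Comparing the ways to add boxes to a Young diagram with the ways to remove them gives a recursion that determines the generating function and does not involve $x$.

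The result is that, for every $c$-core $\mu$,
\[
\sum q^{|\lambda|}t^{h^{\pm}_{x,c}(\lambda)}=q^{|\mu|}\prod_{i\geq1}\frac{1}{(1-q^{ic})^{c-1}(1-q^{ic}t)},
\]
summed over the partitions $\lambda$ whose $c$-core is $\mu$. Here $0\le x<\infty$ for the sign $+$, and $0<x\le\infty$ for the sign $-$.
\end{abstract}

\section{Introduction}

We draw a \textit{partition} $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ in the first quadrant, as a left-justified stack of rows of unit boxes with the longest row at the bottom. The number of boxes is $|\lambda|$, and $\Par$ is the set of all partitions. The \textit{arm} $a(\square)$ and the \textit{leg} $l(\square)$ of a box count the boxes due east and due north of it, and its \textit{hook length} is $h(\square)=a(\square)+l(\square)+1$.

For integers $r\geq1$ and $s\geq0$, let $h_{r,s}(\lambda)$ be the number of boxes with $rl(\square)=s(a(\square)+1)$ whose hook length is a multiple of $r+s$. Buryak, Feigin and Nakajima \cite[Corollary 1.3]{BFN} showed that
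\begin{equation}\label{bfn}
\sum_{\lambda\in\Par}q^{|\lambda|}t^{h_{r,s}(\lambda)}=\prod_{\substack{i\geq1\\ r+s\nmid i}}\frac1{1-q^i}\prod_{i\geq1}\frac1{1-q^{i(r+s)}t}.
\end{equation}
Their argument is geometric. The left hand side records the Betti numbers of fixed loci in the Hilbert schemes of points on $\mathbb{C}^2$, and Bia\l ynicki-Birula decompositions and a symplectic form show that these depend only on $r+s$.

On the combinatorial side, Loehr and Warrington \cite{LW} counted the boxes for which a slope $x$ lies between $\frac{a(\square)}{l(\square)+1}$ and $\frac{a(\square)+1}{l(\square)}$. Following a geometric observation of Haiman, they proved bijectively that the distribution of this count does not depend on $x$. Mazin \cite{Mazin} simplified one step of their proof. Vidalis \cite{Vidalis} then counted only those boxes whose hook length is a multiple of $c$, obtaining the statistics $h^{\pm}_{x,c}$ of Definition~\ref{statistics}, and proved the following refinement of \eqref{bfn}. We write $\Par^c_\mu$ for the set of partitions with $c$-core $\mu$.

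\begin{introthm}
Let $c\geq1$ and let $\mu$ be a $c$-core. If $f=h^+_{x,c}$ with $x\in[0,\infty)$, or $f=h^-_{x,c}$ with $x\in(0,\infty]$, then
\[
\sum_{\lambda\in\Par^c_\mu}q^{|\lambda|}t^{f(\lambda)}=q^{|\mu|}\prod_{i\geq1}\frac{1}{(1-q^{ic})^{c-1}}\prod_{j\geq1}\frac1{1-q^{jc}t}.
\]
\end{introthm}

The case $x=0$ is easy, and the difficulty is to show that the slope does not matter. In \cite{LW} and \cite{Vidalis} this is done one rational slope at a time. The boundary of a partition is folded into an Eulerian tour of a multigraph, several statistics are shown to depend only on the multigraph, and an involution is built from spanning trees and analysed with winding numbers. This suggests the following.

\begin{question}
Is there an elementary reason for the independence of $x$ that applies to all slopes at once?
\end{question}

We give one. To each partition we attach a product with one factor for each removable box, and we sum these products, weighted by the statistic, to get a polynomial $G$ in auxiliary variables. The constant term of $G$ is the distribution we want. Every other coefficient is determined by smaller partitions, because boxes that can be removed from a diagram can be added back to what is left. Finally, $G$ vanishes at a known point, which determines the constant term as well. Neither rule involves $x$. The whole argument takes up Sections~\ref{sec:corners} and~\ref{sec:recursion}, and the only results we quote are three textbook facts about cores.

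Several ingredients come from earlier work. The treatment of $x=0$ is that of \cite{Vidalis}, using a map of Walsh and Warnaar \cite{WW}. The polynomial $T_\lambda$ in Section~\ref{sec:corners} is the tangent character of Ellingsrud and Str\o mme \cite{ES}, and Proposition~\ref{character} is a form of a standard identity for it \cite[Chapter 5]{Nak}, which we reprove. Signed counts of addable and removable boxes of one colour are familiar from the Fock space of Misra and Miwa \cite{MM}. The closest precedent for the recursion is geometric. The pairs of partitions that we count index the torus fixed points of incidence varieties of Nakajima and Yoshioka \cite{NY}. Hsiao and Szenes \cite{HS}, following a suggestion of Oblomkov, used the Grassmannian fibres of these varieties to count ideals by their number of generators, taking the Betti numbers of the Hilbert scheme as known. To our knowledge, the recursion below and its use to prove independence of the slope are new.

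\subsection{Organisation of the paper}
Section~\ref{sec:background} states the facts about cores and settles the case $x=0$. Section~\ref{sec:statistics} defines the statistics, reduces the theorem to a comparison of irrational slopes, and deduces \eqref{bfn}. Section~\ref{sec:corners} assigns a level to each corner of a diagram and uses the levels to describe the effect of adding boxes. Section~\ref{sec:recursion} proves the recursion, finishes the proof, and works through an example.

\section{Background: colours and cores}\label{sec:background}

Throughout, $c$ is a fixed positive integer. We name each box by its bottom left vertex, so that $\lambda$ is the set of lattice points $(i,j)$ with $j\geq0$ and $0\le i<\lambda_{j+1}$.

\begin{defn}[Colour, content]
The \textit{colour} of $u=(i,j)\in\Z^2$ is the class $[u]$ of $i-j$ in $\Z/c\Z$. The \textit{content} of a finite set of boxes is the vector $\bn=(n_\alpha)_{\alpha\in\Z/c\Z}$, where $n_\alpha$ is the number of its boxes of colour $\alpha$. We write $\Par[\bn]$ for the set of partitions of content $\bn$, which may be empty.
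\end{defn}

The \textit{$c$-core} of $\lambda$ is what remains when rimhooks of length $c$ are removed for as long as possible. Let $w(\lambda)$ be the number of boxes of $\lambda$ with $c\mid h(\square)$. The following facts are classical, and can be found in \cite[\S2.7]{JK}.

\begin{prop}\label{cores}
Let $\mu$ be a $c$-core.
\begin{enumerate}
\item Two partitions of the same size have the same $c$-core if and only if they have the same content.
\item If $\lambda\in\Par^c_\mu$, then $|\lambda|=|\mu|+c\,w(\lambda)$.
\item $\sum_{\lambda\in\Par^c_\mu}q^{|\lambda|}=q^{|\mu|}\prod_{i\geq1}(1-q^{ic})^{-c}$.
\end{enumerate}
\end{prop}

In particular, fixing the core and the size amounts to fixing the content, and $w$ is constant on each $\Par[\bn]$.

\subsection{The base case}
Let $b(\lambda)$ be the number of boxes with $a(\square)=0$ and $c\mid h(\square)$.

\begin{thm}\label{base}
For every $c$-core $\mu$,
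\[
\sum_{\lambda\in\Par^c_\mu}q^{|\lambda|}t^{b(\lambda)}=q^{|\mu|}\prod_{i\geq1}\frac{1}{(1-q^{ic})^{c-1}}\prod_{j\geq1}\frac1{1-q^{jc}t}.
\]
\end{thm}

\begin{proof}
If $\lambda$ has exactly $m$ rows of length $j$, then the boxes at the ends of these rows have hook lengths $1,\ldots,m$, and they contribute $\lfloor m/c\rfloor$ to $b(\lambda)$. So $\lambda$ is obtained in a unique way from a partition with $b=0$ by inserting blocks of $c$ equal rows, and $b(\lambda)$ is the number of blocks.

Inserting $c$ rows of length $j$ adds $j$ boxes of each colour, since the rows above them move up by $c$ and keep their colours. Lengthening the bottom row by $jc$ has the same effect on the content, and does not change the core. By Proposition~\ref{cores}(1), inserting a block does not change the core either. The sum in the theorem is therefore $K(q)\prod_{j\geq1}(1-q^{jc}t)^{-1}$, where $K(q)$ counts the members of $\Par^c_\mu$ with $b=0$. Setting $t=1$ and using Proposition~\ref{cores}(3) gives $K(q)=q^{|\mu|}\prod_{i\geq1}(1-q^{ic})^{1-c}$.
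\end{proof}

\section{The partition statistics}\label{sec:statistics}

\begin{defn}\label{statistics}
For $x\in[0,\infty]$, and reading $\frac{a+1}{0}$ as $\infty$, let
\begin{align*}
h^+_{x,c}(\lambda)&=\#\left\{\square\in\lambda: c\mid h(\square),\ \frac{a(\square)}{l(\square)+1}\leq x<\frac{a(\square)+1}{l(\square)}\right\},\\
h^-_{x,c}(\lambda)&=\#\left\{\square\in\lambda: c\mid h(\square),\ \frac{a(\square)}{l(\square)+1}< x\leq\frac{a(\square)+1}{l(\square)}\right\}.
\end{align*}
When $x$ is irrational the two agree, and we write $h_{x,c}$ for both.
\end{defn}

\begin{thm}\label{main}
Let $\mu$ be a $c$-core. If $f=h^+_{x,c}$ with $x\in[0,\infty)$, or $f=h^-_{x,c}$ with $x\in(0,\infty]$, then
\[
\sum_{\lambda\in\Par^c_\mu}q^{|\lambda|}t^{f(\lambda)}=q^{|\mu|}\prod_{i\geq1}\frac{1}{(1-q^{ic})^{c-1}}\prod_{j\geq1}\frac1{1-q^{jc}t}.
\]
\end{thm}

We will deduce this from the next statement, which is proved in Section~\ref{sec:recursion}.

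\begin{thm}\label{independence}
For each $\bn$, the polynomial $\sum_{\lambda\in\Par[\bn]}t^{h_{x,c}(\lambda)}$ is the same for all irrational $x>0$.
\end{thm}

\subsection{Reducing to irrational slopes}

\begin{prop}\label{reduction}
Theorem~\ref{main} follows from Theorem~\ref{independence}.
\end{prop}

\begin{proof}
Only finitely many fractions occur in Definition~\ref{statistics} as $\lambda$ runs over $\Par[\bn]$. So, on this set, $h^+_{x,c}=h_{y,c}$ for any irrational $y$ slightly larger than $x\in[0,\infty)$. Likewise $h^-_{x,c}=h_{y,c}$ for any irrational $y$ slightly smaller than $x\in(0,\infty]$, meaning large enough if $x=\infty$. By Theorem~\ref{independence}, every $f$ in Theorem~\ref{main} has the same distribution on $\Par[\bn]$ as $h^+_{0,c}$, and $h^+_{0,c}=b$. Since $\Par^c_\mu$ is a disjoint union of sets $\Par[\bn]$, on each of which the size is constant, Theorem~\ref{base} gives the result.
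\end{proof}

\subsection{Recovering Buryak-Feigin-Nakajima}

\begin{corol}
Identity \eqref{bfn} holds for all integers $r\geq1$ and $s\geq0$.
\end{corol}

\begin{proof}
Take $c=r+s$ and $x=r/s\in(0,\infty]$. A box with arm $a$, leg $l$ and hook length $h$ divisible by $c$ is counted by $h^-_{x,c}$ exactly when $0\leq s(a+1)-rl<c$. But $s(a+1)-rl=sh-cl$ is a multiple of $c$, so the condition says that $s(a+1)=rl$. Hence $h^-_{x,c}=h_{r,s}$. Now sum Theorem~\ref{main} over all $c$-cores $\mu$, using $\sum_\mu q^{|\mu|}=\prod_{i\geq1}(1-q^{ic})^c/(1-q^i)$, which follows from Proposition~\ref{cores}(3).
\end{proof}

\section{The corners of a partition}\label{sec:corners}

\begin{defn}[Valley, peak, corner]
Follow the boundary of $\lambda$ down the vertical axis, along the staircase, and out along the horizontal axis. A \textit{valley} is a point where this path turns from south to east, and a \textit{peak} is a point where it turns from east to south. A \textit{corner} is a valley or a peak.
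\end{defn}

Write $u^+=u+(1,1)$, and note that $[u^+]=[u]$. A box $u$ can be added to $\lambda$ exactly when $u$ is a valley, and can be removed from $\lambda$ exactly when $u^+$ is a peak.

\subsection{Corners, arms and legs}
We work in $\Z[X^{\pm1},Y^{\pm1}]$, writing $e^{u}=X^iY^j$ for $u=(i,j)$, and $\overline F$ for $F(X^{-1},Y^{-1})$. Put $D=(1-X)(1-Y)$, so that $D=XY\overline D$, and let
\[
B_\lambda=\sum_{\text{valleys }v}e^v-\sum_{\text{peaks }p}e^p,\qquad
T_\lambda=\sum_{\square\in\lambda}\left(X^{-a(\square)}Y^{l(\square)+1}+X^{a(\square)+1}Y^{-l(\square)}\right).
\]

\begin{prop}\label{character}
For every partition $\lambda$,
\begin{align}
B_\lambda&=1-D\sum_{u\in\lambda}e^u,\label{B}\\
\overline D\,T_\lambda&=1-B_\lambda\overline{B_\lambda}.\label{T}
\end{align}
\end{prop}

\begin{proof}
Let $k=\lambda_1$, and let the columns of $\lambda$ have $\gamma_0,\ldots,\gamma_{k-1}$ boxes. The top edge of column $i$ runs from $(i,\gamma_i)$ to $(i+1,\gamma_i)$. Each maximal run of these edges starts at a valley and ends at a peak, and this accounts for every corner except the valley $(k,0)$. By telescoping along the runs,
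\begin{equation}\label{columns}
B_\lambda=X^k+(1-X)\sum_{i=0}^{k-1}X^iY^{\gamma_i}.
\end{equation}
Since $(1-Y)\sum_{u\in\lambda}e^u=\sum_{i=0}^{k-1}X^i(1-Y^{\gamma_i})$, this gives \eqref{B}.

We prove \eqref{T} by induction on the number of rows, both sides being $0$ for the empty partition. Let $\kappa=(\lambda_2,\lambda_3,\ldots)$ and $W=1-X^{-k}B_\lambda$. Deleting the bottom row does not affect the arms and legs of the other boxes, so
\[
T_\lambda-T_\kappa=U+XY\overline U,\qquad\text{where } U=\sum_{i=0}^{k-1}X^{i+1-k}Y^{\gamma_i}.
\]
By \eqref{columns}, $(1-X^{-1})U=W$. Therefore
\[
\overline D\,(T_\lambda-T_\kappa)=\overline DU+D\overline U=(1-Y^{-1})W+(1-Y)\overline W.
\]
On the other hand, \eqref{B} gives $B_\lambda=X^k(1-Y)+YB_\kappa$, so $X^{-k}YB_\kappa=Y-W$. Hence
\begin{align*}
B_\kappa\overline{B_\kappa}-B_\lambda\overline{B_\lambda}&=(Y-W)(Y^{-1}-\overline W)-(1-W)(1-\overline W)\\
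&=(1-Y^{-1})W+(1-Y)\overline W.
\end{align*}
The two sides of \eqref{T} thus change by the same amount in passing from $\kappa$ to $\lambda$.
\end{proof}

\subsection{The level of a corner}
Fix an irrational $x>0$, and call $i+xj$ the \textit{height} of $(i,j)$. Distinct lattice points have distinct heights.

\begin{defn}[Walk, level]
List the corners of $\lambda$ of colour $\alpha$ from highest to lowest. The \textit{walk of colour $\alpha$} starts at $0\in\Z$ and reads this list, taking a step $+1$ at each valley and a step $-1$ at each peak. The \textit{level} $\rho_\lambda(u)$ of a corner $u$ is the smaller of the two integers joined by its step.
\end{defn}

The walk ends at the number of valleys of colour $\alpha$ minus the number of peaks of colour $\alpha$. If $\lambda$ has content $\bn$, then \eqref{B} shows that this endpoint is
\[
m_\alpha(\bn)=\delta_{\alpha,0}+n_{\alpha-1}+n_{\alpha+1}-2n_\alpha.
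\]
It depends only on $\bn$, and in particular not on $x$.

\begin{ex}\label{levels}
Let $c=2$ and $\lambda=(3,1)$. The corners of colour $0$ are the peak $(3,1)$ and the valleys $(0,2)$ and $(1,1)$. For $x=\sqrt2$ the peak is highest, the walk is $0,-1,0,1$, and the peak has level $-1$. For $x=\pi$ it lies between the two valleys, the walk is $0,1,0,1$, and the peak has level $0$.
\end{ex}

Levels describe how the statistic
\[
d(\lambda)=h_{x,c}(\lambda)+w(\lambda)
\]
changes when several boxes are added at once.

\begin{prop}\label{adding}
Let $S$ be a set of valleys of $\lambda$, and let the partition $\nu=\lambda\cup S$ have content $\bn$. Then
\[
d(\nu)+\sum_{u\in S}\rho_\nu(u^+)=d(\lambda)+\sum_{u\in S}\rho_\lambda(u)+\sum_{u\in S}m_{[u]}(\bn).
\]
\end{prop}

\begin{proof}
By \eqref{B}, $B_\lambda-B_\nu=D\sum_{u\in S}e^u$. By \eqref{T},
\[
\overline D\,(T_\nu-T_\lambda)=B_\lambda\left(\overline{B_\lambda}-\overline{B_\nu}\right)+(B_\lambda-B_\nu)\overline{B_\nu}.
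\]
Substituting the first equation into the second and cancelling $\overline D$ gives
\begin{equation}\label{difference}
T_\nu-T_\lambda=\sum_{u\in S}\left(e^{-u}B_\lambda+e^{u^+}\overline{B_\nu}\right).
\end{equation}
Let $\chi$ be the linear map that sends $e^u$ to $1$ if $u$ has colour $0$ and positive height, and to $0$ otherwise. We apply $\chi$ to each term of \eqref{difference}.
\begin{itemize}
\item The two monomials of $T_\lambda$ that come from a box with arm $a$ and leg $l$ have colour $0$ exactly when $c\mid a+l+1$. Their heights $x(l+1)-a$ and $a+1-xl$ add up to $1+x$, so at least one is positive. Both are positive exactly when $\frac a{l+1}<x<\frac{a+1}l$. So $\chi(T_\lambda)=d(\lambda)$, and likewise $\chi(T_\nu)=d(\nu)$.
\item $\chi(e^{-u}B_\lambda)$ counts valleys minus peaks among the corners of $\lambda$ of colour $[u]$ that are higher than $u$. This is the position of the walk just before its step at the valley $u$, which is $\rho_\lambda(u)$.
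\item $\chi(e^{u^+}\overline{B_\nu})$ counts valleys minus peaks among the corners of $\nu$ of colour $[u]$ that are lower than $u^+$. Just after its step at the peak $u^+$ the walk is at $\rho_\nu(u^+)$, so this count is $m_{[u]}(\bn)-\rho_\nu(u^+)$.\qedhere
\end{itemize}
\end{proof}

\section{The recursion}\label{sec:recursion}

Take one variable $z_\alpha$ for each colour, and write $\bz=(z_\alpha)$.

\begin{defn}[The polynomials $P_\lambda$, $Q_\lambda$, $G_\bn$]
For a partition $\lambda$, let
\[
P_\lambda(\bz)=\prod_{\text{peaks }p}\left(1-t^{\rho_\lambda(p)}z_{[p]}\right),\qquad
Q_\lambda(\bz)=\prod_{\text{valleys }v}\left(1-t^{\rho_\lambda(v)}z_{[v]}\right).
\]
For an integer vector $\bn$, let $G_\bn(\bz)=\sum_{\lambda\in\Par[\bn]}t^{d(\lambda)}P_\lambda(\bz)$. This is $0$ if some entry of $\bn$ is negative.
\end{defn}

These are polynomials in $\bz$ over $\Z[t^{\pm1}]$, and their definitions depend on $x$. As usual, $(z;t)_m$ is defined for all $m\in\Z$ by $(z;t)_0=1$ and $(z;t)_{m+1}=(1-t^mz)(z;t)_m$. We regard it as a power series in $z$.

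\begin{prop}\label{products}
Let $\lambda$ have content $\bn$.
\begin{enumerate}
\item $Q_\lambda(\bz)=P_\lambda(\bz)\prod_\alpha(z_\alpha;t)_{m_\alpha(\bn)}$.
\item If $\lambda$ is not empty, then $P_\lambda(t,\ldots,t)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A corner of colour $\alpha$ at which the walk steps from $j$ to $j'$ contributes the factor $(z_\alpha;t)_{j'}/(z_\alpha;t)_j$ to $Q_\lambda/P_\lambda$, whether it is a valley or a peak. These factors telescope along the walk from $0$ to $m_\alpha(\bn)$, which proves (1).

If $\lambda$ is not empty, every valley has a peak due east or due north of it. So the highest corner of $\lambda$ is a peak $p$. It gives the first step of its walk, so it has level $-1$ and contributes the factor $1-t^{-1}z_{[p]}$ to $P_\lambda$. This proves (2).
\end{proof}

For a vector $\bk$ of non-negative integers, write $[\bz^\bk]F$ for the coefficient of $\prod_\alpha z_\alpha^{k_\alpha}$ in $F$.

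\begin{prop}\label{recursion}
For all $\bn$ and $\bk$,
\[
[\bz^\bk]\,G_\bn(\bz)=t^{\sum_\alpha k_\alpha m_\alpha(\bn)}\;[\bz^\bk]\left(G_{\bn-\bk}(\bz)\prod_\alpha(z_\alpha;t)_{m_\alpha(\bn-\bk)}\right).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{products}(1), the expression in large brackets is
\[
\sum_{\lambda\in\Par[\bn-\bk]}t^{d(\lambda)}Q_\lambda(\bz).
\]
Expand the products on both sides. On the left we choose $\nu\in\Par[\bn]$ and a set $S$ of removable boxes of $\nu$ with content $\bk$. On the right we choose $\lambda\in\Par[\bn-\bk]$ and a set $S$ of addable boxes of $\lambda$ with content $\bk$. These choices correspond under $\nu=\lambda\cup S$: both describe the pairs $\lambda\subseteq\nu$ with the given contents such that $\nu\setminus\lambda$ is an antichain in the coordinatewise order. Corresponding terms have the same sign $(-1)^{|S|}$, and by Proposition~\ref{adding} they have the same power of $t$.
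\end{proof}

\begin{proof}[Proof of Theorem~\ref{independence}]
We show by induction on $\sum_\alpha n_\alpha$ that $G_\bn$ does not depend on $x$. We have $G_{\mathbf 0}=1$, so let $\bn\neq\mathbf 0$ have non-negative entries. By Proposition~\ref{recursion} and the inductive hypothesis, $[\bz^\bk]G_\bn$ is independent of $x$ for every $\bk\neq\mathbf 0$. By Proposition~\ref{products}(2), $G_\bn(t,\ldots,t)=0$, and this equation expresses the constant term of $G_\bn$ in terms of its other coefficients. So the constant term is independent of $x$ too, which completes the induction.

That constant term is $\sum_{\lambda\in\Par[\bn]}t^{h_{x,c}(\lambda)+w(\lambda)}$, and $w$ is constant on $\Par[\bn]$.
\end{proof}

By Proposition~\ref{reduction}, Theorem~\ref{main} is now proved.

\begin{rmk}\label{c=1}
For $c=1$ the recursion can be solved outright. Here $m_0=1$ and $w(\lambda)=|\lambda|$. In terms of $G(z)=\sum_nq^nG_n(z)$, Proposition~\ref{recursion} reads $G(z)=(1-qtz)\,G(qtz)$, and Proposition~\ref{products}(2) reads $G(t)=1$. Hence
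\[
G(z)=\prod_{j\geq1}\frac{1-(qt)^jz}{1-(qt)^jt}.
\]
Setting $z=0$ gives the generating function of Loehr and Warrington, with $qt$ in place of $q$, without any use of Section~\ref{sec:background}.
\end{rmk}

\subsection{A worked example}
Let $c=2$ and $n_0=n_1=2$. Then $\Par[\bn]$ consists of the five partitions of $4$, and each has $w=2$. We compare two slopes; the two levels that differ are those of Example~\ref{levels}.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{x=\sqrt2}&\multicolumn{2}{c}{x=\pi}\\
\lambda&h_{x,2}&P_\lambda&h_{x,2}&P_\lambda\\\hline
(4)&1&1-z_1/t&2&1-z_1/t\\
(3,1)&2&(1-z_0/t)(1-z_1/t)&1&(1-z_0)(1-z_1/t)\\
(2,2)&1&1-z_0/t&1&1-z_0/t\\
(2,1,1)&0&(1-z_0/t)(1-z_1)&0&(1-z_0/t)(1-z_1)\\
(1,1,1,1)&0&1-z_1/t&0&1-z_1/t
\end{array}
\]
Both halves of the table give
\[
G_\bn=t^2(2+2t+t^2)-t(1+t+t^2)z_0-t(1+t)^2z_1+t(1+t)z_0z_1.
\]
The recursion predicts the coefficient of $z_0$ as follows. The only partition with one box of colour $0$ and two of colour $1$ is $(2,1)$. It has $d=0$ and $Q_{(2,1)}=(1-z_0)(1-tz_0)(1-t^2z_0)$ at every slope. Since $m_0(\bn)=1$, the coefficient is $-t(1+t+t^2)$. The other non-constant coefficients are found in the same way, and $G_\bn(t,t)=0$ then forces the constant term. Its factor $2+2t+t^2$ is the coefficient of $q^4$ in Theorem~\ref{main} for the empty core.

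\section{Further work}
Our argument involves signs, so unlike \cite{LW} and \cite{Vidalis} it does not give bijections between different slopes. It would be interesting to extract one from Proposition~\ref{recursion}. It would also be interesting to extend the closed formula of Remark~\ref{c=1} to $c\geq2$.

\end{document}
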